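\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title{Polynomial Codes That Meet the Cut-Set Bound for Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two matrices are split into $m\times n$ and $n\times d$ grids of blocks, Generalized PolyDot codes recover their product from any $mnd+n-1$ nodes. The best general alternative needs $2R-1$ nodes, where $R$ is the bilinear rank. The cut-set lower bound is only $\max\{mn,nd,md\}$. We show that polynomial codes attain the cut-set bound up to a factor $1+N^{-\delta}$ whenever two of $m,n,d$ are at least $N^\alpha$ and $N^\beta$, the third is at most $N^\gamma$, and $1/\gamma>1/\alpha+1/\beta$. For $m=d=N$ and $n=\lceil N^\gamma\rceil$, the optimal recovery threshold is therefore $(1+o(1))N^2$ for every $\gamma<1/2$. By recent lower bounds on rectangular matrix multiplication, $1/2$ cannot be raised. The proof has two parts. First, a new form of garbage alignment removes the factor of two in $2R-1$ when two dimensions are scaled up together. Second, the rank itself has leading constant one in the range above. Earlier rank bounds were $N^{2+o(1)}$ for $\gamma\le1/2$ and $O(N^2)$ for $\gamma<0.172$.
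\end{abstract}

\section{Introduction}

Coded computing protects a distributed computation against slow or failed nodes. Its basic figure of merit is the \emph{recovery threshold}, the number of responses that always suffices to decode. For a matrix product $\bm S=\bm W\bm X$, Polynomial codes~\cite{poly} minimize the download and MatDot codes~\cite{matdot} minimize the threshold. Dutta, Bai, Jeong, Low and Grover~\cite[Theorem~2]{dutta} connected the two with Generalized PolyDot codes. These split $\bm W$ into $m\times n$ blocks and $\bm X$ into $n\times d$ blocks, and have threshold $mnd+n-1$. Yu, Maddah-Ali and Avestimehr~\cite{yu} obtained the same threshold independently. They also proved that the optimal threshold $\tau^*$ of linear codes satisfies
\begin{equation}\label{eq:yu}
R(m,n,d)\le\tau^*(m,n,d)\le 2R(m,n,d)-1,
\end{equation}
where $R(m,n,d)$ is the bilinear rank of multiplying an $m\times n$ matrix by an $n\times d$ matrix. The optimum is known when one of $m,n,d$ equals $1$. Later constructions reduce the field size~\cite{ag} or let a node store several coded blocks~\cite{csa}. To our knowledge, $\min\{mnd+n-1,\,2R-1\}$ has remained the best upper bound in the original model. Once $m,n,d\ge2$, it is at least $2\max\{mn,nd,md\}-1$, about twice the cut-set bound.

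Progress has instead come through the rank. Brockett and Dobkin~\cite{bd} obtained quadratic rank for products of logarithmic width. Coppersmith~\cite{cop} proved $R(N,N^\gamma,N)=O(N^2\log^2N)$ for $\gamma<0.172$, and Lee~\cite{lee} recently removed the logarithms. Building on OpenAI's proof that $\omega\le9/4$~\cite{oai}, Uzna\'nski~\cite{uzn} and Amanov, van den Berg and Zuiddam~\cite{abz} proved $R(N^\alpha,N^\gamma,N^\beta)=N^{\alpha+\beta+o(1)}$ whenever $1/\gamma\ge1/\alpha+1/\beta$.

We determine $\tau^*$ asymptotically throughout the interior of this last region (Theorem~\ref{thm:main} and Table~\ref{tab}). This requires removing two separate losses.

\noindent\textbf{1. The factor of two.} For all $m,n,d$, we show that multiplying any two of the three dimensions by a suitable large $\lambda$ gives a polynomial code with threshold $(1+O(\lambda^{-1/42}))\lambda^2R(m,n,d)$ (Theorem~\ref{thm:convert}).

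\noindent\textbf{2. The factor $N^{o(1)}$ in the rank.} We show that $R(N^\alpha,N^\gamma,N^\beta)\le(1+N^{-\delta})N^{\alpha+\beta}$ whenever $1/\gamma>1/\alpha+1/\beta$ (Theorem~\ref{thm:rank}). Even an $O(N^{\alpha+\beta})$ bound appears to be new in this range.

\begin{table}[ht]
\centering
\caption{Recovery thresholds for $m=d=N$ and $n=\lceil N^\gamma\rceil$}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Strategy & Range & Threshold\\ \hline
Generalized PolyDot~\cite{dutta} & all $\gamma$ & about $N^{2+\gamma}$\\
\eqref{eq:yu} with~\cite{uzn,abz} & $\gamma\le1/2$ & $N^{2+o(1)}$, and at least $2N^2-1$\\
\eqref{eq:yu} with~\cite{lee} & $\gamma<0.172$ & $O(N^2)$, and at least $2N^2-1$\\
This paper & $\gamma<1/2$ & $(1+N^{-\delta})N^2$\\
Cut-set lower bound & all $\gamma$ & $N^2$\\ \hline
\end{tabular}
\end{table}

\subsection{Why can these losses be avoided?}
The factor of two comes from multiplying two interpolating polynomials. The cross subspace alignment of Jia and Jafar~\cite{csa} reduces it to $1+1/\ell$, but each node must then store $\ell$ pairs of blocks and return a sum of $\ell$ products. We obtain such a sum from a single product by making the cross terms occupy few dimensions. The coordinate-swapping device that does this comes from the induced matchings of Alon, Moitra and Sudakov~\cite{ams}. It is also related to the simultaneous double product property~\cite{cksu}.

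The factor $N^{o(1)}$ arises because asymptotic rank ignores subexponentially many extra copies of a tensor. We forbid extra copies. Instead, we allow each multiplication to be replaced by a short inner product, and we allow a small subspace of the outputs to be wrong. Both concessions can be withdrawn at the end at a cost of $1+o(1)$. We then show that the degenerations of~\cite{oai}, suitably modified, survive this stricter accounting.

\subsection{Organization.}
Section~\ref{sec:model} gives the model and Section~\ref{sec:example} an example. Section~\ref{sec:main} states the results and derives the main theorem from the two contributions, which are proved in Sections~\ref{sec:convert} and~\ref{sec:rank}. One proposition used in Section~\ref{sec:rank} is proved in the appendices.

\section{System Model and Problem Formulation}\label{sec:model}

\textbf{System model:} Fix an infinite field $\F$, for instance $\mathbb R$. Constants may depend on $\F$. The matrices $\bm W\in\F^{N_1\times N_0}$ and $\bm X\in\F^{N_0\times N_2}$ are split into grids of $m\times n$ and $n\times d$ equal blocks. In a \emph{linear code}, each of $P$ nodes stores one linear combination of the blocks of $\bm W$ and one of the blocks of $\bm X$, and returns their product. The master forms the blocks of $\bm S=\bm W\bm X$ as linear combinations of the responses. This is the model of~\cite[Theorem~2]{dutta} and~\cite{yu}.

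\textbf{Problem formulation:} Determine $\tau^*(m,n,d)$, the least $\tau$ such that, for every $P\ge\tau$, some linear code can be decoded from any $\tau$ nodes. The $\tau$ responses form a bilinear algorithm, so
\begin{equation}\label{eq:cut}
\tau^*(m,n,d)\ge R(m,n,d)\ge\max\{mn,nd,md\}.
\end{equation}

A \emph{polynomial code} consists of $\widetilde{\bm W}(z)=\sum f_{ij}(z)\bm W_{i,j}$ and $\widetilde{\bm X}(z)=\sum g_{jk}(z)\bm X_{j,k}$ such that each block of $\bm S$ is a fixed linear combination of the coefficients of $\widetilde{\bm W}(z)\widetilde{\bm X}(z)$. The nodes receive evaluations at arbitrary distinct points. If the product has degree less than $\tau$, any $\tau$ responses suffice. These are bilinear identities, so it is enough to verify them for scalar blocks. Padding with zero blocks turns a code into one for smaller $m,n,d$. Transposition exchanges $m$ and $d$.

\textbf{Notation:} A bilinear map $T:\mathcal U\times\mathcal V\to\mathcal C$ has three \emph{legs}: left, right and output. We write $T\le S$, and call $T$ a \emph{restriction} of $S$, if $T(u,v)=\phi(S(fu,gv))$ for linear maps $f,g,\phi$. Let $\mm r$ be the entrywise product on $\F^r$, let $\mm{m,n,d}$ be matrix multiplication, and let $I_t=\mm{1,t,1}$ be the inner product of length $t$. The rank $R(T)$ is the least $r$ with $T\le\mm r$. It is invariant under permuting the legs, so $R(m,n,d)$ is symmetric. Dimensions multiply under $\otimes$, and $\mm r\otimes T$ consists of $r$ independent copies of $T$. Logarithms are to base two, and $H$ is the binary entropy.

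\section{Motivating Example}\label{sec:example}

Let $u,u',v,v'$ be polynomials with $s$ coefficients each. With three variables $\xi,\xi',\zeta$, consider
\begin{align*}
&\bigl(u(\xi)+\zeta u'(\xi')\bigr)\bigl(\zeta v(\xi')+v'(\xi)\bigr)\\
&\qquad=\zeta\bigl[u(\xi)v(\xi')+u'(\xi')v'(\xi)\bigr]+u(\xi)v'(\xi)+\zeta^2u'(\xi')v(\xi').
\end{align*}
The bracket has $s^2$ coefficients. It is the outer product of $u$ and $v$ plus the transposed outer product of $u'$ and $v'$. Each garbage term involves only one of $\xi,\xi'$, so together they have only $4s-2$ coefficients. One multiplication thus delivers a sum of two, with relative overhead $O(1/s)$.

Because of the transposition, the two summands cannot be parts of the same output block. They can, however, belong to different groups of a cross subspace alignment code. With two groups, the ratio of responses to outputs falls from $2$ to about $3/2$. With $\ell$ groups it falls to about $1+1/\ell$.

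\section{Codes That Meet the Cut-Set Bound}\label{sec:main}

\begin{thm}[Optimal recovery threshold]\label{thm:main}
Let $\alpha,\beta,\gamma>0$ satisfy $1/\gamma>1/\alpha+1/\beta$. There is $\delta>0$ such that the following holds for all large $N$. If $m,n,d$ are, in some order, integers $a\ge N^\alpha$, $b\ge N^\beta$ and $w\le N^\gamma$, then
\[
ab\le\tau^*(m,n,d)\le(1+N^{-\delta})\,ab ,
\]
and the upper bound is achieved by a polynomial code.
\end{thm}

\begin{thm}[From algorithms to codes]\label{thm:convert}
Let $\ell\ge2$ be a power of two and $\lambda=\ell^{42}$. For all $m,n,d$, each of the partitions $(\lambda m,n,\lambda d)$, $(\lambda m,\lambda n,d)$ and $(m,\lambda n,\lambda d)$ has a polynomial code with threshold at most $(1+5/\ell)\lambda^2R(m,n,d)$.
\end{thm}

\begin{thm}[Rank with leading constant one]\label{thm:rank}
Let $\alpha,\beta,\gamma>0$ satisfy $1/\gamma>1/\alpha+1/\beta$. There is $\delta>0$ such that, for all large $N$ and all integers $a\ge N^\alpha$, $b\ge N^\beta$, $w\le N^\gamma$, we have $R(a,w,b)\le(1+N^{-\delta})ab$.
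\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is~\eqref{eq:cut}. Choose $\eta>0$ so small that $\alpha-43\eta$, $\beta-43\eta$ and $\gamma$ still satisfy the hypothesis. Let $\ell$ be the power of two in $(N^\eta/2,N^\eta]$, and put $\lambda=\ell^{42}$, $a'=\lceil a/\lambda\rceil$ and $b'=\lceil b/\lambda\rceil$. Theorem~\ref{thm:rank} gives $R(a',w,b')\le(1+N^{-\delta'})a'b'$ for some $\delta'>0$. Also $\lambda a'\le(1+N^{-\eta})a$ and $\lambda b'\le(1+N^{-\eta})b$. Theorem~\ref{thm:convert} and padding give threshold at most
$(1+10N^{-\eta})(1+N^{-\delta'})(1+N^{-\eta})^2ab$. Any $\delta<\min\{\eta,\delta'\}$ works.
\end{proof}

\begin{rem}[The exponent $1/2$ is sharp]\label{rem:sharp}
Theorem~\ref{thm:main} gives $\tau^*(N,\lceil N^\gamma\rceil,N)=(1+o(1))N^2$ for $\gamma<1/2$. Vassilevska Williams~\cite[Corollary~2]{vw}, using~\cite{oailower}, has shown that the dual exponent of matrix multiplication is at most $1/2$; we quote this from the account in~\cite{lee}. It means that for each $\gamma>1/2$ there is $\epsilon>0$ with $R(N,\lceil N^\gamma\rceil,N)\ge N^{2+\epsilon}$. By~\eqref{eq:cut}, no linear code meets the cut-set bound for such $\gamma$. None of our proofs uses this result.
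\end{rem}

\begin{rem}[Nonlinear codes]
Apply Theorem~\ref{thm:main} over $\F_p(\xi)$ and specialize $\xi$. This gives the same code parameters over every sufficiently large finite field of characteristic $p$. Over a finite field and for square inputs, the bound $\max\{mn,nd,md\}$ holds for arbitrary encoders and decoders. Indeed, the responses must encode an arbitrary $\bm S$, and the stored blocks must determine $\bm W$ when $\bm X$ is the identity, and vice versa. Our codes are then asymptotically optimal among all codes.
\end{rem}

\noindent\textbf{Communication cost versus recovery threshold:} Suppose that each node stores a fraction $1/K$ of each matrix, so that $m=d=K/n$. Generalized PolyDot codes have threshold about $K^2/n$ and download about $n$ times the size of $\bm S$. For $n\le K^{1/3-\epsilon}$, Theorem~\ref{thm:main} gives threshold $(1+o(1))K^2/n^2$ and download $1+o(1)$ times the size of $\bm S$. In this range, lowering the threshold costs asymptotically no extra download. The responses are Reed--Solomon codewords, so a code of threshold $\tau$ also corrects $\lfloor(P-\tau)/2\rfloor$ adversarial errors.

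\section{Removing the Factor of Two}\label{sec:convert}

Let $\mathcal R$ be an algebra of $\F$-valued functions on some set. Polynomial rings are examples, since $\F$ is infinite. A \emph{scheme} for $T$ is a pair of linear maps $f,g$ into $\mathcal R$ such that $T(u,v)=\psi(f(u)g(v))$ for some linear $\psi$. Its \emph{size} is the dimension of the span of the products $f(u)g(v)$. A $\kappa$-dimensional space of functions has an \emph{information set}, a set of $\kappa$ points on which evaluation is injective. Hence $R(T)$ is at most the size of any scheme. Restrictions of $T$ inherit schemes of no larger size.

\begin{lem}[Many products in one]\label{lem:pack}
Let $\ell\ge2$ be a power of two and $s=\ell^{24}$. For $0\le e<\ell$, let $T_e$ be a bilinear map, and let $f_e,g_e$ be linear maps from its input spaces to $\mathcal R$. Suppose that all products $f_e(u)g_{e'}(v)$ lie in a space $\mathcal K$ of dimension $\kappa$, and that there are linear maps $\psi_e$ on $\mathcal K$ with
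\[
\psi_e\bigl(f_{e'}(u)g_{e'}(v)\bigr)=\begin{cases}T_e(u,v),&e'=e,\\0,&e'\ne e.\end{cases}
\]
Then $\bigoplus_eT_e\otimes\mm{s,1,s}$ has a scheme of size at most $(1+\ell^{-2})\kappa s^2$. It consists of polynomials over $\mathcal R$ in a variable $\zeta$ and $16\log\ell$ further variables. The products have degree less than $2\ell$ in $\zeta$ and less than $16$ in each further variable.
\end{lem}

\begin{proof}
Put $L=8\log\ell$, so that $s=8^L$. By Hoeffding's inequality, a Hamming ball of radius $L/4$ contains at most a fraction $\exp(-L/8)\le1/\ell$ of $\{0,1\}^L$. We can therefore greedily choose words $\omega_0,\dots,\omega_{\ell-1}$ at pairwise distance at least $L/4$. Introduce variables $\xi_{i,0},\xi_{i,1}$ for $1\le i\le L$. For a word $\omega$ and $J\in\{0,\dots,7\}^L$, write $\xi_\omega^J=\prod_i\xi_{i,\omega(i)}^{J_i}$. Let $\bar\omega$ be the complement of $\omega$. Encode the inputs $u_{e,J}$ and $v_{e,J'}$ as
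\[
f=\sum_{e,J}f_e(u_{e,J})\,\zeta^e\xi_{\omega_e}^J,\qquad
g=\sum_{e,J'}g_e(v_{e,J'})\,\zeta^{\ell-1-e}\xi_{\bar\omega_e}^{J'}.
\]
The coefficient of $\zeta^{\ell-1}$ in $fg$ collects the terms with equal $e$. For each $e$, the map $(J,J')\mapsto\xi_{\omega_e}^J\xi_{\bar\omega_e}^{J'}$ is a bijection onto the same set of $s^2$ monomials. These terms thus span at most $\kappa s^2$ dimensions. Applying $\psi_e$ to the coefficient of $\zeta^{\ell-1}\xi_{\omega_e}^J\xi_{\bar\omega_e}^{J'}$ gives $T_e(u_{e,J},v_{e,J'})$.

Now let $e\ne e'$. At each position where $\omega_e$ and $\omega_{e'}$ differ, $\xi_{\omega_e}^J$ and $\xi_{\bar\omega_{e'}}^{J'}$ use the same variable. That position contributes $15$ monomials instead of $64$. The pair $(e,e')$ therefore produces at most $4^{-L/4}s^2=\ell^{-4}s^2$ monomials, each with a coefficient in $\mathcal K$. There are fewer than $\ell^2$ pairs.
\end{proof}

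\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Put $R=R(m,n,d)$, $s=\ell^{24}$, $h=\ell^{18}$ and $\rho=hR/\ell$. Thus $\lambda=hs$.

\emph{Step 1: a small scheme.} Choose $\ell$ disjoint groups of $\rho$ points of $\F$, and let $T_e=\mm\rho$. Let $f_e(u)\in\F[z]$ have degree less than $\ell\rho$, take the values $u$ on group $e$, and vanish on the other groups. Let $g_e(v)$ have degree less than $\rho$ and take the values $v$ on group $e$. Let $\psi_e$ be evaluation on group $e$. This is the alignment of~\cite{csa}. Lemma~\ref{lem:pack} applies with $\mathcal K$ the polynomials of degree less than $(\ell+1)\rho$. It gives a scheme for $\mm{hR}\otimes\mm{s,1,s}$ of size
\[
\kappa_0\le(1+\ell^{-2})(\ell+1)\rho s^2\le(1+2/\ell)hRs^2 .
\]
The encodings and their products lie in a box of
\[
\Delta=(\ell+1)\rho\cdot2\ell\cdot16^{16\log\ell}\le3\ell^{65}hR
\]
monomials. Substitute powers of $z$ for the variables according to the mixed-radix numbering of this box. This is a ring homomorphism that is injective on the box, so we obtain a scheme in $\F[z]$ with degrees less than $\Delta$. Since $\mm{m,n,hd}\le\mm{hR}$, the map $\mm{sm,n,\lambda d}$ inherits such a scheme $(f,g)$, of size at most $\kappa_0$.

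\emph{Step 2: filling the gaps in the degrees.} A nonzero polynomial has finitely many roots, so an information set can avoid any given finite set. Choose disjoint information sets $\Omega_1,\dots,\Omega_h$. For each $i$ we have an identity of trilinear forms
\begin{equation}\label{eq:tri}
\operatorname{tr}(\bm Z^T\bm W\bm X)=\sum_{\theta\in\Omega_i}p_\theta(\bm W)\;g(\bm X)(\theta)\;q_\theta(\bm Z),
\end{equation}
where $p_\theta,q_\theta$ are linear forms and $\bm W$ has $sm$ rows. Given a matrix with $\lambda m$ rows, cut it into horizontal slabs $\bm W_1,\dots,\bm W_h$. Let $\widetilde{\bm W}(z)$ be the polynomial of degree less than $h\kappa_0$ that interpolates the value $p_\theta(\bm W_i)$ at each $\theta\in\Omega_i$, for all $i$. Let $\widetilde{\bm X}(z)=g(\bm X)(z)$. By~\eqref{eq:tri}, the values of $\widetilde{\bm W}\widetilde{\bm X}$ on $\Omega_i$ determine $\bm W_i\bm X$ linearly. The threshold is at most
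\[
h\kappa_0+\Delta\le(1+2/\ell)\lambda^2R+3\ell^{83}R=(1+5/\ell)\lambda^2R .
\]
This handles $(\lambda m,n,\lambda d)$.

For $(\lambda m,\lambda n,d)$, apply Step~1 to $(m,d,n)$, which has the same rank. This gives a scheme for $(\bm Z,\bm X)\mapsto\bm Z\bm X^T$, where $\bm Z$ is $sm\times d$ and $\bm X$ is $\lambda n\times d$. Its information sets again give identities of the form~\eqref{eq:tri}, and Step~2 is unchanged. The third partition follows by transposition.
\end{proof}

\section{Removing the Overhead in the Rank}\label{sec:rank}

We start from a decomposition with exactly one operation per output and two defects. Each operation is a short inner product, and a small subspace of the outputs is wrong.

\begin{prop}[Approximate decomposition]\label{prop}
Let $\alpha,\beta>0$ be rational, let $\gamma=\alpha\beta/(\alpha+\beta)$, and let $\eta>0$. There is $\delta>0$ such that, for all large $N$, there are integers $m\le N^{\alpha+\eta}$, $d\le N^\beta$, $n\ge N^{\gamma-\eta}$ and $t\le N^\eta$ with
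\[
\mm{m,n,d}=F+E,\qquad F\le\mm{md}\otimes I_t,
\]
where the values of $E$ span a space of dimension at most $N^{-2\delta}md$.
\end{prop}

The proof is in Appendix~\ref{app:poly}. The next two lemmas remove the two defects.

\begin{lem}[Short inner products are almost free]\label{lem:plane}
If $q\ge2$ is a power of two and $t\le q$, then $R(q^{49},t,q^{49})\le(1+3t/q)\,q^{98}$.
\end{lem}

\begin{proof}
Fix $t$ directions in the affine plane of order $q$. Let $\mathcal R=\mathcal K$ be the algebra of functions on the set consisting of the $q^2$ points and the $tq$ lines in these directions. For each point $e$, let $T_e=I_t$, and let $\lambda_j(e)$ be the line through $e$ in direction $j$. Let $f_e(u)$ equal $u_j$ at the line $\lambda_j(e)$ and at each of its points other than $e$, and $0$ elsewhere. Put $g_e=f_e$ and
\[
\psi_e(\varphi)=\sum_j\varphi(\lambda_j(e))-\varphi(e).
\]
Then $\psi_e(f_e(u)g_e(v))=\sum_ju_jv_j$. Suppose $e'\ne e$. If the line joining $e$ and $e'$ has direction $j$, then $\psi_e(f_{e'}(u)g_{e'}(v))=u_jv_j-u_jv_j=0$. If it has none of the $t$ directions, every term vanishes. Lemma~\ref{lem:pack}, with $\ell=q^2$ and $s=q^{48}$, bounds the rank of $\mm{q^2}\otimes\mm{s,t,s}$ by $(1+q^{-4})(q^2+tq)s^2\le(1+3t/q)q^{98}$. Finally, $\mm{qs,t,qs}$ is a restriction of this map.
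\end{proof}

Random symmetries have been used before to repair incomplete matrix products~\cite{dwz}. We use them as parity checks, which keeps the overhead small.

\begin{lem}[Repair]\label{lem:repair}
Suppose $\mm{m,n,d}=F+E$, where $F\le\mm{md}\otimes I_t$ and $E$ takes values in a space $\cN$ of dimension at most $md/(2L)$, for a positive integer $L$. With $r=\lceil\log(md)\rceil$,
\[
\mm L\otimes\mm{m,n,d}\le\mm{(L+r)md}\otimes I_{tL}.
\]
\end{lem}

\begin{proof}
We look for maps $g_{li}$ on $\F^{m\times d}$, each a cyclic shift of the rows and columns, such that
\begin{equation}\label{eq:parity}
\cN^L\to(\F^{m\times d}/\cN)^r,\qquad (z_1,\dots,z_L)\mapsto\Bigl(\sum_ig_{li}z_i\Bigr)_{1\le l\le r}
\end{equation}
is injective.

First let $\cN$ be the coordinate subspace on a set $Y$ of positions, and choose the shifts independently and uniformly. Fix $i$ and $p\in Y$. For each $l$, the position $g_{li}p$ lies in $Y\cup\bigcup_{i'\ne i}g_{li'}Y$ with probability at most $L|Y|/(md)\le1/2$. If it lies outside this set, entry $p$ of $z_i$ can be read from the $l$th sum. Since $L|Y|2^{-r}<1$, some choice of shifts works for all $(i,p)$.

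For general $\cN$, let $\Theta_\xi$ multiply entry $(i,k)$ by $\xi^{id+k}$. Take an echelon basis of $\cN$ for the order given by $id+k$. Apply $\Theta_\xi$ and divide each vector by the lowest power of $\xi$ occurring in it. We get vectors that are polynomial in $\xi$. They span $\Theta_\xi\cN$ for $\xi\ne0$, and a coordinate subspace of the same dimension for $\xi=0$. Injectivity of~\eqref{eq:parity} says that a matrix built from these vectors has full column rank. For suitable shifts this holds at $\xi=0$, and hence at some $\xi\ne0$. Since $\Theta_\xi$ only scales rows and columns, it is induced by a symmetry of matrix multiplication. We may therefore replace $\cN$ by $\Theta_\xi\cN$.

Now let $z_i=\bm W_i\bm X_i$. One use of $F$ gives $z_i$ modulo $\cN$. Each $g_{li}z_i$ is a product of shifted inputs, so one use of $F\otimes I_L$ gives $\sum_ig_{li}z_i$ modulo $\cN$. By the injectivity of~\eqref{eq:parity}, these $L+r$ uses determine all the $z_i$ linearly.
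\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Choose rationals $\alpha'<\alpha$ and $\beta'<\beta$ with $\gamma'=\alpha'\beta'/(\alpha'+\beta')>\gamma$. Choose $\eta>0$ with $200\eta\le\min\{\alpha-\alpha',\beta-\beta',\gamma'-\gamma\}$. Apply Proposition~\ref{prop} to $\alpha',\beta',\eta$. We may assume that its $\delta$ is at most $\eta$. Note that $n\ge w$. Lemma~\ref{lem:repair} with $L=\lfloor N^\delta\rfloor$ gives
\[
\mm{Lm,n,d}\le\mm{(L+r)md}\otimes I_{tL},\qquad r=O(\log N),\quad tL\le N^{2\eta}.
\]
Let $q$ be the power of two in $[N^{3\eta},2N^{3\eta})$. Tensor both sides with $\mm{q^{49},1,q^{49}}$ and apply Lemma~\ref{lem:plane}. With $a_0=q^{49}Lm$ and $b_0=q^{49}d$, we get
\[
R(a_0,w,b_0)\le(1+r/L)(1+3N^{-\eta})\,a_0b_0 .
\]
For large $N$ we have $a_0\le N^{-\eta}a$ and $b_0\le N^{-\eta}b$. Covering the $a\times b$ output by $a_0\times b_0$ tiles costs a further factor of at most $(1+N^{-\eta})^2$. The theorem follows with $\delta/2$ in place of $\delta$.
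\end{proof}

\section{Discussion and Conclusions}

When one of the three partition sizes is small enough relative to the other two, garbage can be aligned almost perfectly. Tolerating any number of stragglers then costs asymptotically nothing over the cut-set bound. For $m=d$, Theorem~\ref{thm:main} and Remark~\ref{rem:sharp} identify the exponents for which this happens, except for the endpoint $\gamma=1/2$.

We do not close the gap in~\eqref{eq:yu} for every partition. Theorem~\ref{thm:convert} holds for all $m,n,d$, but it compares the threshold with $\lambda^2R(m,n,d)$. For balanced partitions this can be much larger than $R(\lambda m,n,\lambda d)$. Whether $\tau^*(N,N,N)/R(N,N,N)\to1$ remains open.

The results are asymptotic. The construction in Theorem~\ref{thm:convert} is explicit given an algorithm, but Theorem~\ref{thm:rank} rests on a duality argument and gives no value of $\delta$. The partitions needed are far beyond practical sizes, and we make no claim about numerical stability.

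\appendices

\section{Simulation Without Extra Copies}\label{app:sim}

Call a bilinear map $T$ a \emph{tensor} if its values span its output space and this space is nonzero. Let $c(T)$ be the dimension of the output, and let $\|T\|$ be the largest dimension of a leg. We abbreviate $S\otimes T$ to $ST$ and $T^{\otimes k}$ to $T^k$. An \emph{input restriction} of $S$ is a map $(u,v)\mapsto S(fu,gv)$ with $f,g$ linear. A sum of $t$ input restrictions of $S$ is a restriction of $SI_t$.

\subsection{The price of a simulation.}

\begin{lem}\label{lem:univ}
Let $S$ be a tensor with output space $\mathcal C$, and let $E:\mathcal U\times\mathcal V\to\mathcal C$ be bilinear. Put $t_0=c(S)\dim\mathcal U$.
\begin{enumerate}
\item $E$ is a sum of at most $t_0$ input restrictions of $S$.
\item Let $T=S'+E$, where $S'$ is an input restriction of $S$. Expand $T^k=\sum_{J\subseteq\{1,\dots,k\}}T_J$, where $T_J$ has $E$ in the positions of $J$ and $S'$ elsewhere. For $0<\mu\le1/2$, the map $\sum_{|J|\le\mu k}T_J$ is a sum of at most $2^{H(\mu)k}t_0^{\mu k}$ input restrictions of $S^k$.
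\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis of $\mathcal C$ of the form $S(u_i,v_i)$. Each coordinate of $E$ in this basis is a sum of at most $\dim\mathcal U$ products $f(u)g(v)$ of linear forms. Moreover $f(u)g(v)S(u_i,v_i)=S(f(u)u_i,g(v)v_i)$. This proves 1). For 2), expand every factor $E$ using 1), and note that there are at most $2^{H(\mu)k}$ sets $J$.
\end{proof}

\begin{defn}
For tensors with $c(S)=c(T)$, write $S\to_\sigma T$ if there is $\delta>0$ such that, for all large $k$,
\[
T^k=F+E,\qquad F\le S^kI_t,\qquad t\le2^{\sigma k},
\]
where the values of $E$ span a space of dimension at most $2^{-\delta k}c(T)^k$. For arbitrary tensors, the \emph{price} $\pi(S,T)$ is the infimum of all $\sigma\ge0$ such that $\mm pS\to_\sigma\mm qT$ for some positive integers $p,q$.
\end{defn}

Tensoring with $I_t$ does not enlarge the span of the values of $E$, and neither does restriction increase its dimension. So errors add under composition, and $S\to_\sigma T\to_{\sigma'}U$ implies $S\to_{\sigma+\sigma'}U$. Also $S\to_\sigma T$ implies $SQ\to_\sigma TQ$ for every tensor $Q$. Hence
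\begin{equation}\label{eq:price}
\pi(T,T)=0,\qquad\pi(S,U)\le\pi(S,T)+\pi(T,U),\qquad\pi(SQ,TQ)\le\pi(S,T).
\end{equation}
By definition, $\pi(\mm1,\mm r)=\pi(\mm r,\mm1)=0$. If $c(S)=c(T)$ and $T\le SI_t$, then $\pi(S,T)\le\log t$. Lemma~\ref{lem:univ} now shows that $\pi(\mm1,T)$ and $\pi(T,\mm1)$ are at most $2\log\|T\|$. In particular, all prices are finite.

View a tensor as a trilinear form. We say that $S$ \emph{degenerates} to a tensor $T$ on the same spaces if the three legs have bases with integer weights such that every term of $S$ has nonnegative total weight and $T$ consists of the terms of weight zero. The next lemma truncates a tensor power in the manner of the non-rigidity proofs in~\cite{aw,alman}.

\begin{lem}\label{lem:cont}
Let $S$ and $T$ be tensors.
\begin{enumerate}
\item If $T\le S$ and $c(T)\ge(1-\epsilon)c(S)$ with $0<\epsilon\le1/4$, then $\pi(S,T)\le H(2\epsilon)+4\epsilon\log(\|S\|\,\|T\|)$.
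\item If $S$ degenerates to $T$, then $\pi(S,T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The maps $\widehat S=\mm{c(T)}S$ and $\widehat T=\mm{c(S)}T$ have the same output dimension. The output map of the restriction $T\le S$ is surjective. Taking it in each copy gives a surjection from the output of $\widehat S$ onto the outputs of the first $c(T)$ copies in $\widehat T$. Extend this to an isomorphism of the two output spaces, and identify them. Then $\widehat T=S'+E$, where $S'$ is an input restriction of $\widehat S$ and $E$ takes values in the remaining copies. These form at most a fraction $\epsilon$ of the outputs.

Apply Lemma~\ref{lem:univ} with $\mu=2\epsilon$ and $t_0\le\|S\|^2\|T\|^2$. The omitted terms have $|J|>2\epsilon k$. They involve only output basis vectors with more than $2\epsilon k$ factors in the remaining copies. By the Chernoff bound, these are an exponentially small fraction of all output basis vectors.

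2) Expand $T^k$ as in Lemma~\ref{lem:univ}, with $S'=S$ and $E=T-S$. Let $\bar w$ be the mean weight of the output basis, and fix a small $\mu>0$. For a term of a $k$th power, let $w$ be minus the total weight of its two inputs. Its output weight equals $w$ in $T^k$, and is at least $w+|J|$ in $T_J$.

For a bilinear map $G$ on these spaces, let $G^\circ$ consist of its terms with $w\ge(\bar w-\mu)k$. Projecting each input onto its weight spaces shows that $G^\circ$ is a sum of $O(k^2)$ input restrictions of $G$. Now
\[
T^k=\sum_{|J|\le2\mu k}T_J^\circ+\sum_{|J|>2\mu k}T_J^\circ+\bigl(T^k-(T^k)^\circ\bigr).
\]
The last two parts involve only outputs whose weight differs from $\bar wk$ by more than $\mu k$. By Hoeffding's inequality, these form an exponentially small fraction. The first part is a sum of $O(k^2)2^{H(2\mu)k}\|T\|^{4\mu k}$ input restrictions of $S^k$. Let $\mu\to0$.
\end{proof}

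\subsection{Potentials.}

A \emph{potential} is a real function $D$ on tensors with
\[
D(ST)=D(S)+D(T),\qquad D(T)\le D(S)+\pi(S,T).
\]
Thus $D(\mm r)=0$ and $|D(T)|\le2\log\|T\|$. Neither degeneration nor a restriction that preserves $c$ can increase $D$. Potentials replace the points of Strassen's asymptotic spectrum~\cite{strassen}. The following duality is a standard argument for ordered monoids; compare~\cite{fritz}.

\begin{lem}\label{lem:dual}
If $D(T_*)\le0$ for every potential $D$, then $\inf_j\pi(\mm1,T_*^j)/j=0$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Grothendieck group of the isomorphism classes of tensors under $\otimes$. Put
\[
\nu([T]-[S])=\inf_{j,Q}\ \pi(S^jQ,T^jQ)/j .
\]
This is well defined, because common factors can be absorbed into $Q$. Replacing one factor at a time in~\eqref{eq:price} gives
\begin{equation}\label{eq:chain}
\pi(S^{ij}Q,T^{ij}Q)\le i\,\pi(S^jQ,T^jQ).
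\end{equation}
So any two elements of $\mathcal G$ can be treated with a common $j$. It follows that $\nu$ is nonnegative and subadditive, and that $\nu(ig)=i\nu(g)$ for positive integers $i$. Hence $\nu$ extends to a sublinear function on $\mathcal G\otimes\mathbb Q$. The Hahn--Banach theorem gives a $\mathbb Q$-linear $D\le\nu$ with $D([T_*])=\nu([T_*])$. This $D$ is a potential, so $\nu([T_*])=0$.

Given $\eta>0$, choose $j,Q$ with $\pi(Q,T_*^jQ)\le\eta j$. By~\eqref{eq:price} and~\eqref{eq:chain},
$\pi(\mm1,T_*^{ij})\le\pi(\mm1,Q)+\eta ij+\pi(Q,\mm1)$. Let $i\to\infty$.
\end{proof}

From now on, fix a potential $D$ and put
\[
x=-D(\mm{1,1,2}),\qquad x'=-D(\mm{2,1,1}),\qquad y=D(I_2).
\]
These numbers are nonnegative, since $\mm{1,1,2}\le\mm2$, $\mm{2,1,1}\le\mm2$ and $\mm1\le I_2$.

\subsection{Sums that share a leg.}

Suppose that $T_1$ and $T_2$ have the same space on a chosen leg. Their \emph{shared sum} $T_1\boxplus T_2$ uses that space once and takes direct sums on the other two legs. According to the chosen leg, define
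\[
\Phi(T)=\begin{cases}
c(T)\bigl(D(T)+x\log c(T)\bigr),&\text{left leg},\\
c(T)\bigl(D(T)+x'\log c(T)\bigr),&\text{right leg},\\
2^{D(T)/y},&\text{output leg, assuming }y>0.
\end{cases}
\]
In each case degeneration cannot increase $\Phi$. The proof below uses the quadratic weights of~\cite[Proposition~3.1]{oai}, in the polynomial form of~\cite{abz}. We choose the lengths so that almost no outputs are wasted.

\begin{lem}\label{lem:shared}
$\Phi(T_1\boxplus T_2)\ge\Phi(T_1)+\Phi(T_2)$, with equality if $T_1=T_2$.
\end{lem}

\begin{proof}
The equality holds because $T_1\boxplus T_1$ is $T_1\mm{1,1,2}$, $T_1\mm{2,1,1}$ or $T_1I_2$, respectively. Put $T=T_1\boxplus T_2$. Then $T^k$ is a shared sum of $2^k$ products of $T_1$'s and $T_2$'s.

\emph{Left leg.} Let $q=c(T_1)/c(T)$. Let $G_0,\dots,G_{M-1}$ be the products in which the number of factors $T_1$ is within $k^{2/3}$ of $qk$. They carry a fraction $1-o(1)$ of the outputs, and $\log M\le kH(q)+o(k)$. Let $n$ be the power of two in $[kM,2kM)$.

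Take left inputs $u_g$ for $0\le g<M$, and right inputs $v_{h,i}$ of $G_h$ for $0\le i<n$. By evaluation and interpolation, $n+M-1$ copies of $T^k$ compute the coefficients of $G_h(\sum_gu_g\zeta^g,\sum_iv_{h,i}\zeta^i)$ for all $h$ at once. Keep the coefficients
\[
z_{h,j}=\sum_{g+i=j}G_h(u_g,v_{h,i}),\qquad h\le j<h+n .
\]
They define a tensor $U$ whose output dimension is a fraction $1-o(1)$ of that of the copies. All dimensions are $2^{O(k)}$, so Lemma~\ref{lem:cont} gives $D(U)\le kD(T)+o(k)$.

Give $u_g$, $v_{h,i}$ and $z_{h,j}$ the weights $g^2$, $2hi$ and $h^2-2hj$. Each term has total weight $(g-h)^2$. Hence $U$ degenerates to $\mm{1,1,n}\otimes\bigoplus_hG_h$.

Write $G_h\cong T_1^{k_1}T_2^{k_2}G_h'$, where $k_1=\lfloor qk-k^{2/3}\rfloor$ and $k_2=\lfloor(1-q)k-k^{2/3}\rfloor$. Each $G'_h$ has $O(k^{2/3})$ factors. By Lemma~\ref{lem:univ}, $\mm{c(G_h')}\le G_h'I_t$ for a common $t=2^{o(k)}$. Taking direct sums gives $D(\bigoplus_hG_h')\ge-\log t$. Altogether,
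\[
kD(T)+o(k)\ge k_1D(T_1)+k_2D(T_2)-x\log n .
\]
Letting $k\to\infty$ gives $D(T)\ge qD(T_1)+(1-q)D(T_2)-xH(q)$. Multiplied by $c(T)$, this is the claim. The right leg is symmetric.

\emph{Output leg.} Fix a rational $q\in(0,1)$, and let $k\to\infty$ with $qk$ an integer. Let $G_0,\dots,G_{M-1}$ be the $M=\binom k{qk}$ products with exactly $qk$ factors $T_1$. Set the inputs of all other products to zero. Let $n$ be the power of two in $(M/(2k),M/k]$.

Take inputs $u_{h,i},v_{h,i}$ of $G_h$ for $0\le i<n$. The Laurent polynomial
\[
\sum_hG_h\Bigl(\sum_iu_{h,i}\zeta^{h+i},\ \sum_{i'}v_{h,i'}\zeta^{-i'}\Bigr)
\]
has $M+2n-2$ coefficients, so that many copies of $T^k$ compute it. Keep the coefficients $z_g$ of $\zeta^g$ for $0\le g<M$. They define a tensor $U$ with a fraction at least $1-2/k$ of the outputs. Again $D(U)\le kD(T)+o(k)$.

Give $z_g$, $u_{h,i}$ and $v_{h,i'}$ the weights $g^2$, $-h^2-2hi$ and $2hi'$. Every term has $g=h+i-i'$, and hence total weight $(g-h)^2$. So $U$ degenerates to $\bigoplus_hG_hI_n\cong\mm MT_1^{qk}T_2^{(1-q)k}I_n$. Therefore
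\[
D(T)\ge qD(T_1)+(1-q)D(T_2)+yH(q).
\]
The supremum of the right side over $q$ is $y\log(2^{D(T_1)/y}+2^{D(T_2)/y})$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{app:poly}

Fix a shared leg and an integer $s\ge1$. Let $\Gamma_b$ be the polynomial multiplication form $\sum_{i<s,\,j<b}e_if_jg_{i+j}$. Here $e$ lies on the shared leg, and $f,g$ lie on the other two legs in a fixed order. Let $\Gamma_b'$ be the same form with the opposite order. The two degenerations in the next proof are those of~\cite[Lemmas~4.1 and~4.2]{oai}, the second with more intervals and two lengths. Comparing orientations through a common slope follows~\cite{uzn}.

\begin{lem}\label{lem:slope}
For all $b,b_1,b_2\ge1$, both $\Phi(\Gamma_{b+1})-\Phi(\Gamma_b)$ and $\Phi(\Gamma'_{b+1})-\Phi(\Gamma'_b)$ are at least
\[
\frac{\Phi(\Gamma_{b_1})+\Phi(\Gamma'_{b_2})}{b_1+b_2+s-1}.
\]
\end{lem}

\begin{proof}
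By symmetry it suffices to treat $\Gamma$. Let $\mathcal P_b$ be the space of polynomials in $\zeta$ of degree less than $b$. The form $\Gamma_b\boxplus\Gamma_b$ multiplies a pair $(f^0,f^1)\in\mathcal P_b^2$ by $e\in\mathcal P_s$. For $b\ge2$ there is an exact sequence
\[
0\to\mathcal P_{b-1}\to\mathcal P_b^2\to\mathcal P_{b+1}\to0,
\]
with maps $p\mapsto(-\zeta p,p)$ and $(f^0,f^1)\mapsto f^0+\zeta f^1$. Multiplication by $e$ carries it into the same sequence with $b+s-1$ in place of $b$. After we choose complements to the two subspaces, the multiplication is block triangular, with diagonal blocks $\Gamma_{b-1}$ and $\Gamma_{b+1}$. Give the complements weight $1$ on the $f$ leg and $-1$ on the $g$ leg, and give everything else weight $0$. This degenerates $\Gamma_b\boxplus\Gamma_b$ to $\Gamma_{b-1}\boxplus\Gamma_{b+1}$. By Lemma~\ref{lem:shared}, the sequence $\Phi(\Gamma_b)$ is concave.

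Next let $b_*=r(b_1+b_2+s-1)+b_1$. Cut the $f$ indices of $\Gamma_{b_*}$ into $2r+1$ consecutive intervals of alternating lengths $b_1$ and $b_2+s-1$. Cut the $g$ indices into $2r+1$ intervals of alternating lengths $b_1+s-1$ and $b_2$. Number the intervals from $1$. If a term has its $f$ index in an odd interval, or its $g$ index in an even interval, then its two intervals have the same number. So every mismatched term joins an even $f$ interval to an odd $g$ interval.

Give the even $f$ intervals weight $1$, the even $g$ intervals weight $-1$, and everything else weight $0$. Exactly the matched terms survive. An odd pair of intervals is a copy of $\Gamma_{b_1}$. An even pair is a copy of $\Gamma'_{b_2}$ after both intervals are reversed. Hence
\[
\Phi(\Gamma_{b_*})\ge(r+1)\Phi(\Gamma_{b_1})+r\Phi(\Gamma'_{b_2}).
\]
Every increment of a concave sequence is at least its limiting slope. Divide by $b_*$ and let $r\to\infty$.
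\end{proof}

We use three orientations of polynomial multiplication. The dimensions of their left, right and output legs are
\[
\sP(a,b):\ (a,\ b,\ a+b-1),\qquad
\sL(a,h):\ (a,\ a+h-1,\ h),\qquad
\sR(b,h):\ (b+h-1,\ b,\ h).
\]
Thus $\sP$ is the ordinary product, $\sL$ has outputs $\sum_{j<a}u_jv_{i+j}$ for $i<h$, and $\sR$ is its mirror image.

\begin{lem}\label{lem:upper}
$D(\sP(a,b))\le0$. If $a=O(h)$ and $h\to\infty$, then $D(\sL(a,h))$ and $D(\sR(a,h))$ are at most $O(\log\log h)$.
\end{lem}

\begin{proof}
Interpolation gives $\sP(a,b)\le\mm{a+b-1}$, and the output dimensions agree. Put $a'=\lceil h/\log h\rceil$. Permuting the legs gives $\sL(a',h)\le\mm{a'+h-1}$. Lemma~\ref{lem:cont} with $\epsilon=a'/h$ shows that $D(\sL(a',h))\le O(1)$. Cutting the left input into pieces of length $a'$ writes $\sL(a,h)$ as a sum of $O(\log h)$ input restrictions of $\sL(a',h)$. The case of $\sR$ is symmetric.
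\end{proof}

\begin{lem}\label{lem:key}
For positive integers $A,B$ and $C=A+B$, we have $ABy\le C(Bx+Ax')$.
\end{lem}

\begin{proof}
We may assume $y>0$. Put
\[
V_j=C\,D\bigl(\sP(jA,jB)\bigr)+B\,D\bigl(\sL(jA,jC)\bigr)+A\,D\bigl(\sR((j+1)B,jC)\bigr).
\]
By Lemma~\ref{lem:upper}, $V_j\le O(\log\log j)$. We pass from $V_j$ to $V_{j+1}$ in three moves. Each move changes two of the three tensors, and these two have a leg of the same size.

\emph{Move 1 (left leg, $s=jA$).} Replace $\sP(jA,jB)$ by $\sP(jA,(j+1)B)$, and $\sL(jA,jC)$ by $\sL(jA,(j+1)C)$. The old output dimensions are $c=jC-1$ and $h=jC$. Put $\varphi=D(\sP)+x\log c$ and $\psi=D(\sL)+x\log h$, so that the old values of $\Phi$ are $c\varphi$ and $h\psi$. Both $\varphi$ and $\psi$ are $O(\log j)$. By Lemma~\ref{lem:slope} with $b_1=jB$ and $b_2=jC$, each unit step increases either value of $\Phi$ by at least
\[
\kappa=\frac{c\varphi+h\psi}{c+h}=\frac{\varphi+\psi}2+O\Bigl(\frac{\log j}j\Bigr).
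\]
The new values satisfy $(c+B)\varphi^+\ge c\varphi+B\kappa$ and $(h+C)\psi^+\ge h\psi+C\kappa$. Therefore
\[
C(\varphi^+-\varphi)+B(\psi^+-\psi)\ge BC\Bigl(\frac{\kappa-\varphi}{c+B}+\frac{\kappa-\psi}{h+C}\Bigr)\ge-O\Bigl(\frac{\log j}{j^2}\Bigr).
\]
The logarithmic terms contribute $Cx\log(1+B/c)+Bx\log(1+C/h)=2Bx/(j\ln2)+O(j^{-2})$ to the left side. So $V$ increases by at least $-2Bx/(j\ln2)-O(j^{-2}\log j)$.

\emph{Move 2 (right leg, $s=(j+1)B$).} Replace $\sP(jA,(j+1)B)$ by $\sP((j+1)A,(j+1)B)$, and $\sR((j+1)B,jC)$ by $\sR((j+1)B,(j+1)C)$. The output dimensions are again $jC+O(1)$. The same computation shows that $V$ increases by at least $-2Ax'/(j\ln2)-O(j^{-2}\log j)$.

\emph{Move 3 (output leg, $s=(j+1)C$).} Replace $\sL(jA,s)$ by $\sL((j+1)A,s)$, and $\sR((j+1)B,s)$ by $\sR((j+2)B,s)$. In terms of the old tensors, put
\[
\mu=\frac{\Phi(\sL)}{\Phi(\sL)+\Phi(\sR)},\qquad\Sigma=jA+(j+1)B+s-1=2jC+O(1).
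\]
By Lemma~\ref{lem:slope}, $\Phi(\sL)$ grows by a factor of at least $1+A/(\mu\Sigma)$, and $\Phi(\sR)$ by a factor of at least $1+B/((1-\mu)\Sigma)$. Uniformly in $\mu\in(0,1)$,
\[
B\ln\Bigl(1+\frac A{\mu\Sigma}\Bigr)+A\ln\Bigl(1+\frac B{(1-\mu)\Sigma}\Bigr)\ge\frac{4AB}\Sigma-O(\Sigma^{-2}).
\]
For $1/4\le\mu\le3/4$, this follows from Taylor's formula and $1/\mu+1/(1-\mu)\ge4$. For other $\mu$, one of the two terms already suffices. So $V$ increases by at least $2ABy/(jC\ln2)-O(j^{-2})$.

The errors are summable, so
\[
V_j\ge2\bigl(ABy/C-Bx-Ax'\bigr)\log j-O(1).
\]
Since $V_j\le O(\log\log j)$, the coefficient of $\log j$ cannot be positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Write $\alpha/\beta=A/B$ with positive integers $A,B$, and put $C=A+B$. With $\Lambda=2^{AC/\alpha}$, let
\[
T_*=\mm{2^{AC},2^{AB},2^{BC}}=\mm{\Lambda^\alpha,\Lambda^\gamma,\Lambda^\beta}.
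\]
By Lemma~\ref{lem:key}, every potential has $D(T_*)=-ACx'+ABy-BCx\le0$. Apply Lemma~\ref{lem:dual}. After replacing $T_*$ and $\Lambda$ by their $j$th powers for a suitable $j$, we have $\pi(\mm1,T_*)<\sigma:=\eta\log\Lambda$. Thus $\mm{qc}\to_\sigma\mm qT_*$ for some $q$, where $c=c(T_*)$.

As in Sch\"onhage's recursion~\cite{schonhage}, we can reuse the same $q$ copies. Tensoring with $T_*^l\mm{c^{i-l-1}}$ and composing over $l=0,\dots,i-1$ gives $\mm{qc^i}\to_{i\sigma}\mm qT_*^i$. Choose $i$ with $q\le\Lambda^{\eta i}$. Since $\mm{q,1,1}\le\mm q$ and the output dimensions agree,
\[
\mm{c(T_0)}\to_{i\sigma}T_0,\qquad\text{where }T_0=\mm{q,1,1}\,T_*^i .
\]
Given $N$, let $k=\lfloor\log N/(i\log\Lambda)\rfloor$ and $\mm{m,n,d}=T_0^k$. For large $N$, we have $m\le N^{\alpha+\eta}$, $d\le N^\beta$ and $n\ge N^{\gamma-\eta}$. The definition of $\to_{i\sigma}$ supplies $F$ and $E$ with $t\le2^{i\sigma k}\le N^\eta$. The relative dimension of the span of the values of $E$ is exponentially small in $k$. It is therefore at most $N^{-2\delta}$ for some $\delta>0$.
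\end{proof}

\begin{thebibliography}{99}
\bibitem{poly} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Polynomial codes: an optimal design for high-dimensional coded matrix multiplication,'' in \emph{Proc. NIPS}, 2017.
\bibitem{matdot} S. Dutta, M. Fahim, F. Haddadpour, H. Jeong, V. Cadambe, and P. Grover, ``On the optimal recovery threshold of coded matrix multiplication,'' arXiv:1801.10292, 2018.
\bibitem{dutta} S. Dutta, Z. Bai, H. Jeong, T. M. Low, and P. Grover, ``A unified coded deep neural network training strategy based on Generalized PolyDot codes for matrix multiplication,'' arXiv:1811.10751, 2018.
\bibitem{yu} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1920--1933, 2020.
\bibitem{ag} J. Li, S. Li, and C. Xing, ``Algebraic geometry codes for distributed matrix multiplication using local expansions,'' arXiv:2408.01806, 2024.
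\bibitem{csa} Z. Jia and S. A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' arXiv:1909.13873, 2019.
\bibitem{bd} R. W. Brockett and D. Dobkin, ``On the number of multiplications required for matrix multiplication,'' \emph{SIAM J. Comput.}, vol.~5, no.~4, pp.~624--628, 1976.
\bibitem{cop} D. Coppersmith, ``Rapid multiplication of rectangular matrices,'' \emph{SIAM J. Comput.}, vol.~11, no.~3, pp.~467--471, 1982.
\bibitem{lee} K. Lee, ``Optimal bilinear complexity for thin rectangular matrix multiplication,'' arXiv:2612.07975, 2026.
\bibitem{oai} OpenAI, ``An upper bound of 9/4 for the matrix multiplication exponent,'' preprint, Oct. 2026.
\bibitem{uzn} P. Uzna\'nski, ``Rectangular matrix multiplication from polynomial products,'' arXiv:2610.10494, 2026.
\bibitem{abz} A. Amanov, M. van den Berg, and J. Zuiddam, ``Multiplying matrices via polynomials: exposition and barriers,'' arXiv:2610.30054, 2026.
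\bibitem{ams} N. Alon, A. Moitra, and B. Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' in \emph{Proc. STOC}, 2012.
\bibitem{cksu} H. Cohn, R. Kleinberg, B. Szegedy, and C. Umans, ``Group-theoretic algorithms for matrix multiplication,'' in \emph{Proc. FOCS}, 2005.
\bibitem{vw} V. Vassilevska Williams, ``The exponents for rectangular matrix multiplication are also tight,'' preprint, 2026.
\bibitem{oailower} OpenAI, ``The matrix multiplication exponent is nine fourths,'' preprint, Nov. 2026.
\bibitem{dwz} R. Duan, H. Wu, and R. Zhou, ``Faster matrix multiplication via asymmetric hashing,'' in \emph{Proc. FOCS}, 2023.
\bibitem{aw} J. Alman and R. Williams, ``Probabilistic rank and matrix rigidity,'' in \emph{Proc. STOC}, 2017.
\bibitem{alman} J. Alman, ``Kronecker products, low-depth circuits, and low-complexity rigidity,'' in \emph{Proc. STOC}, 2021.
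\bibitem{strassen} V. Strassen, ``The asymptotic spectrum of tensors,'' \emph{J. Reine Angew. Math.}, vol.~384, pp.~102--152, 1988.
\bibitem{fritz} T. Fritz, ``Resource convertibility and ordered commutative monoids,'' \emph{Math. Struct. Comput. Sci.}, vol.~27, no.~6, pp.~850--938, 2017.
\bibitem{schonhage} A. Sch\"onhage, ``Partial and total matrix multiplication,'' \emph{SIAM J. Comput.}, vol.~10, no.~3, pp.~434--455, 1981.
\end{thebibliography}
\end{document}
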